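\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\two}{\mathbf{2}}

\title{A multivariate Shepp--Olkin entropy concavity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that the entropy of a sum of independent categorical random vectors is a strictly concave function of the laws of the summands. This holds in every dimension, for the Shannon entropy and for the R\'enyi entropy of each order $0<q<1$. The case of two categories is the Shepp--Olkin theorem of Hillion and Johnson, with its recent extension by Wang. The result is sharp: for summands with values in a finite set $A$, concavity holds for every number of summands if and only if $q\le 1$ and $A$ is affinely independent over the rationals. We deduce concavity from a Brunn--Minkowski inequality for the coefficients of Lorentzian polynomials, which also covers dependent summands and thinning of ultra-log-concave variables.
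\end{abstract}

\section{Introduction}

This paper determines the finite alphabets on which the entropy of a sum of independent random variables is concave in their laws. Let $A=\{\omega_1,\ldots,\omega_d\}$ be a set of $d\ge2$ points in a real vector space. Given an $n\times d$ stochastic matrix $V$, take independent $X_1,\ldots,X_n$ with $\pr(X_i=\omega_a)=V_{ia}$, and put $S=X_1+\cdots+X_n$. If $A=\{0,1\}$ then $S$ is a Bernoulli sum. If $A$ is the standard basis $\{e_1,\ldots,e_d\}$ of $\re^d$, then $S$ has the Poisson multinomial distribution.

\begin{definition}
For a mass function $f$ and $0<q<\infty$, the R\'enyi entropy of order $q$ is
\[
H_q(f):=\frac1{1-q}\log\sum_x f_x^q\quad(q\ne1),\qquad H_1(f):=-\sum_x f_x\log f_x .
\]
We call $A$ \emph{independent} if the only integers $r_a$ with $\sum_a r_a=0$ and $\sum_a r_a\omega_a=0$ are $r_1=\cdots=r_d=0$.
\end{definition}

Our main result is the following.

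\begin{theorem}[Multivariate Shepp--Olkin Theorem]\label{th:main}
The function $V\mapsto H_q(S)$ is concave for every $n\geq 1$ if and only if $q\le1$ and $A$ is independent. In that case it is strictly concave.
\end{theorem}

Concavity for $d=2$ and $q=1$ was conjectured by Shepp and Olkin \cite{SO}. After partial results of Yu and Johnson \cite{YJ} and Hillion \cite{Hi}, it was proved by Hillion and Johnson, first when all parameters move in the same direction \cite{HJ16} and then in general \cite{HJ17}. The paper \cite{HJ17} also asked about R\'enyi and Tsallis entropies. Wang \cite{Wa} recently showed that for Bernoulli sums both are concave exactly when $q\le1$. For $d\ge3$, the entropy of identically distributed trials was studied in \cite{SO,Ma}. To our knowledge Theorem \ref{th:main} is new for every $d\ge3$, even for the Shannon entropy.

Independence of the summands enters the proof only through a property of their generating function. Let $P(s_1,\ldots,s_m)$ be a homogeneous polynomial of degree $n$ with non-negative coefficients. For $V\in\re_+^{m\times d}$, where $\re_+=[0,\infty)$, define $f_\alpha=f_\alpha(V)$ and $T$ by
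\begin{equation}\label{eq:def}
P(Vx)=\sum_{\alpha\in\NN^d}f_\alpha x^\alpha,\qquad T(V):=\sum_\alpha f_\alpha^q .
\end{equation}
Suppose $P$ is the probability generating function of a configuration of $n$ particles on $m$ sites, and each particle at site $i$ independently receives label $a$ with probability $V_{ia}$. Then $f$ is the law of the vector of label counts. The Poisson multinomial law corresponds to $P=s_1\cdots s_n$. We allow any Lorentzian polynomial in the sense of Br\"and\'en and Huh \cite{BH}. Examples include generating functions of homogeneous strongly Rayleigh measures and of the bases of a matroid.

\begin{theorem}\label{th:BM}
Let $P\neq0$ be a Lorentzian polynomial of degree $n\ge1$, and let $0<q\le1$.
\begin{enumerate}
\item The function $V\mapsto T(V)^{1/(nq)}$ is concave on $\re_+^{m\times d}$.
\item If $P(1,\ldots,1)=1$, then $V\mapsto H_q(f(V))$ is concave on the stochastic matrices.
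\end{enumerate}
\end{theorem}

The proofs in \cite{HJ16,HJ17,Wa} rest on an inequality, called Condition 4, between $f$ and two sequences $g,h$ that describe its derivatives. They then estimate the second derivative of the entropy term by term along $\ZZ$. We keep $f,g,h$, and interpret Condition 4 as saying that a certain bilinear form has at most one positive eigenvalue. This statement makes sense in any dimension and survives taking $q$th powers. To add the local inequalities together, we encode them in a single log-concave polynomial and integrate, using Pr\'ekopa's theorem.

The two operations on Lorentzian polynomials that we need are known (see Section \ref{sec:ops}). Our summation step is related to the results on denormalized and dually Lorentzian polynomials in \cite{BLP,RSW}. Entropy inequalities of other kinds for Lorentzian laws appear in \cite{AGV,LS}.

Section \ref{sec:tech} collects the technical tools, which are proved in the appendix. Theorems \ref{th:main} and \ref{th:BM} are proved in Section \ref{sec:proof}. Section \ref{sec:tsallis} extends Wang's Tsallis theorem to all Lorentzian $P$, applies the results to thinning, and states the question that we leave open.

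\section{Technical tools}\label{sec:tech}

\subsection{Lorentzian polynomials}\label{sec:ops}

For an integer vector $\kappa$ we write $|\kappa|=\sum_i\kappa_i$, even when some coordinates are negative. A set $J\subset\NN^r$ is M-convex if, whenever $\kappa,\lambda\in J$ and $\kappa_i>\lambda_i$, there is $j$ with $\kappa_j<\lambda_j$ and $\kappa-e_i+e_j\in J$. We take \cite[Theorem 2.25]{BH} as our definition.

\begin{definition}\label{def:lor}
A homogeneous polynomial $F=\sum_\kappa c_\kappa x^\kappa/\kappa!$ of degree $N$ with $c_\kappa\ge0$ is \emph{Lorentzian} if its support is M-convex and, for each $\kappa\in\NN^r$ with $|\kappa|=N-2$, the matrix $(c_{\kappa+e_i+e_j})_{i,j}$ has at most one positive eigenvalue.
\end{definition}

Linear forms with non-negative coefficients are Lorentzian. So is $\sum_k a_kx^ky^{N-k}$ when $a_k/\binom Nk$ is non-negative and log-concave with no internal zeros. We quote four results.
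\begin{itemize}
\item[(F1)] A product of Lorentzian polynomials is Lorentzian \cite[Corollary 2.32]{BH}.
\item[(F2)] If $F$ is Lorentzian and $M$ is a matrix with non-negative entries, then $F(Mx)$ is Lorentzian \cite[Theorem 2.10]{BH}.
\item[(F3)] A non-zero Lorentzian polynomial is log-concave on the open positive orthant \cite[Theorem 2.30]{BH}.
\item[(F4)] If $R(x,y)$ is log-concave, then $y\mapsto\int R(x,y)\,dx$ is log-concave \cite{Pr}.
\end{itemize}

The next lemma is essentially contained in \cite[Section 3]{BH}; for part 2 see also \cite{ALOV}. We include its short proof.

\begin{lemma}\label{lem:ops}
Let $0<q\le1$, and let $F=\sum_\kappa c_\kappa x^\kappa/\kappa!$ be Lorentzian.
\begin{enumerate}
\item If a symmetric matrix $(c_{ij})$ with non-negative entries has at most one positive eigenvalue, then so does $(c_{ij}^q)$.
\item The polynomial $\sum_\kappa c_\kappa^q\,x^\kappa/\kappa!$ is Lorentzian.
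\item For each $i$, the polynomial $\sum_\kappa (c_\kappa/\kappa_i!)\,x^\kappa/\kappa!$ is Lorentzian.
\end{enumerate}
\end{lemma}

\subsection{Local and global quadratic inequalities}\label{sec:kernel}

Fix $0<q<1$, a Lorentzian polynomial $P\ne0$ of degree $n\ge 1$, and a matrix $V$ with positive entries. Then $f_\alpha>0$ for every $\alpha\in\NN^d$ with $|\alpha|=n$. Expand
\[
P(Vx+s)=\sum_{\alpha\in\ZZ^d}x^\alpha Q_\alpha(s),\qquad x\in\re^d,\ s\in\re^m,
\]
where $Q_\alpha=0$ for $\alpha\notin\NN^d$. From now on $\alpha,\gamma,\beta$ range over vectors in $\ZZ^d$ with $|\alpha|=n$, $|\gamma|=n-1$ and $|\beta|=n-2$, unless otherwise stated. Thus $Q_\alpha=f_\alpha$ is a constant, $Q_\gamma$ is linear and $Q_\beta$ is quadratic.

\begin{definition}
Define linear forms $g_\gamma$ and symmetric bilinear forms $h_\beta$ on $\re^m$ by $Q_\gamma(s)=g_\gamma(s)$ and $Q_\beta(s)=\frac12h_\beta(s,s)$. For $u=(x,s)$ and $u'=(x',s')$ set
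\begin{align*}
\ell_\gamma(u)&:=\sum_a x_af_{\gamma+e_a}+g_\gamma(s),\\
B_\beta(u,u')&:=\sum_{a,b}x_ax'_bf_{\beta+e_a+e_b}+\sum_b x'_b\,g_{\beta+e_b}(s)+\sum_a x_a\,g_{\beta+e_a}(s')+h_\beta(s,s').
\end{align*}
These are non-negative on $\UU:=\re_+^d\times\re_+^m$, where we put
\[
L(u):=\sum_\gamma\ell_\gamma(u)^q,\qquad K_\beta(u,u'):=B_\beta(u,u')^q .
\]
\end{definition}

Only finitely many $\ell_\gamma$ and $B_\beta$ are non-zero. We write $\delta_u$ for evaluation at $u$. For linear functionals $\Lambda,\Lambda'$, we write $K_\beta(\Lambda,\Lambda')$ for the result of applying $\Lambda$ in the first argument and $\Lambda'$ in the second. The key estimate is \eqref{eq:global} below.

\begin{proposition}\label{prop:key}
Let $\Lambda$ be a finite real linear combination of the $\delta_u$ with $u\in\UU$. Then
\begin{equation}\label{eq:global}
T\sum_\beta K_\beta(\Lambda,\Lambda)\le(\Lambda L)^2 .
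\end{equation}
Further, for each $\beta$ and each $u\in\UU$ with $B_\beta(u,u)>0$,
\begin{equation}\label{eq:local}
K_\beta(\Lambda,\Lambda)\,K_\beta(u,u)\le K_\beta(\Lambda,\delta_u)^2 .
\end{equation}
\end{proposition}

Now let $W$ be any real $m\times d$ matrix, with columns $w_1,\ldots,w_d$, and define the functional
\[
\xi\varphi:=\sum_{a=1}^d\sum_{i=1}^m W_{ia}\,\frac{\partial\varphi}{\partial s_i}(e_a,0).
\]

\begin{corollary}\label{cor:xi}
Inequalities \eqref{eq:global} and \eqref{eq:local} remain true when $\Lambda$ is a linear combination of $\xi$ and the $\delta_{(e_a,0)}$, where in \eqref{eq:local} we take $u$ of the form $(x,0)$.
\end{corollary}

\subsection{Smoothing along a lattice}

The last tool is needed only for the counterexamples.

\begin{lemma}\label{lem:smooth}
Let $b_1,\ldots,b_l$ be vectors, linearly independent over $\ZZ$, that generate the group $\Gamma$. Let $Z_M=\sum_j\eta_jb_j$, where the $\eta_j$ are independent ${\rm Bin}(M,1/2)$ variables. If $Y$ is a finitely supported random vector independent of $Z_M$, and $0<q\le1$, then
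\[
\lim_{M\to\infty}\bigl(H_q(Y+Z_M)-H_q(Z_M)\bigr)=H_q(Y\bmod\Gamma).
\]
\end{lemma}

\section{Proof of the concavity theorems}\label{sec:proof}

We work along the line $V+tW$, and primes on $f_\alpha$ and $T$ denote derivatives at $t=0$.

\begin{proposition}\label{prop:reduce}
Theorem \ref{th:BM} follows if $TT''\le(T')^2$ whenever $0<q<1$, $V$ has positive entries and $W$ is arbitrary.
\end{proposition}

\begin{proof}
The inequality says that $T$ is log-concave on the cone of positive matrices. Hence $T^{1/(nq)}$ is positive, homogeneous of degree one, and has convex superlevel sets, so it is concave. Continuity extends this to $\re_+^{m\times d}$ and to $q=1$.

In part 2, $f(V)$ is a mass function, and for $q<1$ the entropy $H_q=\frac{nq}{1-q}\log T^{1/(nq)}$ is concave by part 1. Letting $q\uparrow1$ gives the Shannon case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:BM}]
Substituting $s=t\sum_ax_aw_a$ in the expansion of $P(Vx+s)$ gives
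\begin{equation}\label{eq:der}
f_\alpha'=\sum_a g_{\alpha-e_a}(w_a),\qquad f_\alpha''=\sum_{a,b}h_{\alpha-e_a-e_b}(w_a,w_b).
\end{equation}
We compute the two sides of \eqref{eq:global} for $\Lambda=\xi$. On the right we change the summation index to $\alpha=\gamma+e_a$, and on the left to $\alpha=\beta+e_a+e_b$. There are no boundary terms, since $\gamma$ and $\beta$ may have negative coordinates. Terms with $\alpha\notin\NN^d$ vanish identically. By \eqref{eq:der},
\begin{align}
\xi L&=\sum_{\alpha\in\NN^d}\sum_a qf_\alpha^{q-1}g_{\alpha-e_a}(w_a)=\sum_{\alpha\in\NN^d} qf_\alpha^{q-1}f_\alpha'=T',\nonumber\\
\sum_\beta K_\beta(\xi,\xi)&=\sum_{\alpha\in\NN^d}\sum_{a,b}\Bigl[q(q-1)f_\alpha^{q-2}g_{\alpha-e_a}(w_a)\,g_{\alpha-e_b}(w_b)+qf_\alpha^{q-1}h_{\alpha-e_a-e_b}(w_a,w_b)\Bigr]\nonumber\\
&=\sum_{\alpha\in\NN^d}\Bigl[q(q-1)f_\alpha^{q-2}(f_\alpha')^2+qf_\alpha^{q-1}f_\alpha''\Bigr]=T''.\label{eq:T2}
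\end{align}
Corollary \ref{cor:xi} therefore gives $TT''\le(T')^2$, and Proposition \ref{prop:reduce} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
\emph{Concavity.} Let $q\le1$ and let $A$ be independent. Then $S$ and the count vector $(\#\{i:X_i=\omega_a\})_{a}$ determine each other. So $H_q(S)=H_q(f(V))$ for $P=s_1\cdots s_n$, which is Lorentzian by (F1). Theorem \ref{th:BM} gives concavity.

\emph{Strictness.} If concavity is not strict, then $H_q$ is affine on some non-trivial segment. Extend this to a maximal segment $V(t)$, $0\le t\le1$, of stochastic matrices. On $(0,1)$ each $f_\alpha$ is positive or identically zero. Hence $H_q$ is real analytic there, and so it is affine on all of $[0,1]$.

By maximality, some entry satisfies $V_{ia}(0)=0<V_{ia}(1)$. Let $k$ be the number of rows $j$ with $V_{ja}(0)>0$. The probability that $\omega_a$ occurs more than $k$ times is zero at $t=0$, and is at least $ct$ for small $t$, with $c>0$. Hence some $f_\alpha$ vanishes at $t=0$ with positive derivative. It contributes a term of order $t^q$ to $T$ if $q<1$, and of order $t\log(1/t)$ to $H_1$. Every other term either changes by $O(t)$ or increases from zero. So $H_q$ has infinite slope at $t=0$, a contradiction.

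\emph{Failure for $q>1$.} This is due to Wang \cite{Wa}; here is a variant of his example. Using two letters of $A$, consider two Bernoulli variables with parameters $(2\epsilon,0)$ or $(0,2\epsilon)$. In both cases $T=(1-2\epsilon)^q+(2\epsilon)^q$. At the midpoint $(\epsilon,\epsilon)$,
\[
T=(1-\epsilon)^{2q}+(2\epsilon)^q(1-\epsilon)^q+\epsilon^{2q}=(1-2\epsilon)^q+(2\epsilon)^q+q\epsilon^2+o(\epsilon^2).
\]
So for small $\epsilon$ the entropy is smaller at the midpoint than at both ends.

\emph{Failure for dependent $A$ and $q\le1$.} Passing to a subset, we may assume that every proper subset of $A$ is independent. Then each non-zero integer affine relation on $A$ has full support, so the relations are the integer multiples of a single one, $(r_a)$. Split $A$ into $A_+$ and $A_-$ according to the sign of $r_a$, and let $N$ be the sum of the positive $r_a$. Since the points of $A$ are distinct, $N\ge2$.

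Choose $\omega_\pm\in A_\pm$ and put $v=\omega_+-\omega_-$. Let $b_1,\ldots,b_l$ be the non-zero differences $\omega-\omega_+$ for $\omega\in A_+$ and $\omega-\omega_-$ for $\omega\in A_-$, and let $\Gamma$ be the group they generate. Integer identities $kv+\sum_jc_jb_j=0$ correspond exactly to affine relations whose coefficients on $A_+$ sum to $k$. Hence the $b_j$ are linearly independent over $\ZZ$, and $kv\in\Gamma$ if and only if $N$ divides $k$.

Let $Y$ be a sum of independent Bernoulli variables with parameters $p_1,\ldots,p_N$. Up to translation, $Yv+Z_M$ is a sum of $N+lM$ independent $A$-valued variables whose laws are affine in $p$. If concavity held for every $n$, Lemma \ref{lem:smooth} would show that $p\mapsto H_q(Y\bmod N)$ is concave. We show that it is not.

Set $p_1=\cdots=p_{N-2}=1-1/N$, and let $\nu$ be the law of the sum of these $N-2$ variables. Then $c:=2\nu_{N-2}-\nu_{N-3}>0$, where $\nu_{-1}=0$. The choices $(2\epsilon,0)$ and $(0,2\epsilon)$ for $(p_{N-1},p_N)$ give the same law of $Y$. Moving to the midpoint $(\epsilon,\epsilon)$ changes $\pr(Y=k)$ by $\epsilon^2(\nu_k-2\nu_{k-1}+\nu_{k-2})$. The residues $0,\ldots,N-2$ have probabilities bounded away from zero, which change by $O(\epsilon^2)$. The probability of residue $N-1$ falls from $2\epsilon\nu_{N-2}$ by $c\epsilon^2$. So for $q<1$ the sum of $q$th powers changes by
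\[
-qc\,(2\nu_{N-2})^{q-1}\epsilon^{1+q}+O(\epsilon^2),
\]
while $H_1$ changes by $-c\epsilon^2\log(1/\epsilon)+O(\epsilon^2)$. Both are negative for small $\epsilon$, so concavity fails.
\end{proof}

Since $H_q(S)$ is symmetric in the rows of $V$, strict concavity has a further consequence. For $0<q\le1$, the multinomial law is the unique maximizer of $H_q$ among Poisson multinomial laws with given $n$ and given mean.

\section{Tsallis entropy and thinning}\label{sec:tsallis}

The Tsallis entropy of order $q<1$ is $(T-1)/(1-q)$. Its concavity amounts to that of $T$, which is stronger than concavity of $H_q$. Wang \cite{Wa} proved it for Bernoulli sums, and asked whether his method extends to other ultra-log-concave families. The following theorem contains his concavity result. The telescoping term $\tau_k$ is his, up to a constant factor, and develops a suggestion in \cite{HJ17}. Inequality \eqref{eq:local} replaces his analysis of a Riccati equation.

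\begin{theorem}\label{th:tsallis}
If $P$ is Lorentzian, $d=2$ and $0<q<1$, then $T$ is concave on the stochastic matrices.
\end{theorem}

\begin{proof}
By continuity we may work in the setting of Section \ref{sec:kernel}, with $w_2=-w_1$. Write $f_k=f_{(k,n-k)}$, $\phi_k=f_k^q$ and $g_k=g_{(k,n-1-k)}(w_1)$. Write $B_k,K_k$ for $B_\beta,K_\beta$ with $\beta=(k,n-2-k)$, and $\delta_a$ for $\delta_{(e_a,0)}$. Put $\psi_k=q(f_{k+1}^{q-1}-f_k^{q-1})g_k$ for $0\le k\le n-1$, and $\psi_k=0$ otherwise. From the definitions,
\begin{gather*}
K_k(\delta_2,\delta_2)=\phi_k,\qquad K_k(\delta_1,\delta_2)=\phi_{k+1},\qquad K_k(\delta_1,\delta_1)=\phi_{k+2},\\
K_k(\xi,\delta_2)=\psi_k,\qquad K_k(\xi,\delta_1)=\psi_{k+1}.
\end{gather*}
Since $\psi_k=0$ when $\phi_k=\phi_{k+1}$, we can write $\psi_k=(\phi_k-\phi_{k+1})z_k$, with $z_k=0$ whenever $\psi_k=0$. Let $\tau_k=(\phi_k-\phi_{k+1})z_k^2$.

Fix $-1\le k\le n-1$, so that $f_{k+1}>0$. Set $\Delta=z_{k+1}-z_k$ and $\Lambda=\xi-z_k\delta_2+z_{k+1}\delta_1$. Expanding gives
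\begin{gather}
K_k(\Lambda,\delta_1)=K_k(\Lambda,\delta_2)=\phi_{k+1}\Delta,\nonumber\\
K_k(\Lambda,\Lambda)=K_k(\xi,\xi)-\tau_k+\tau_{k+1}+\phi_{k+1}\Delta^2.\label{eq:expand}
\end{gather}
We claim that $K_k(\Lambda,\Lambda)\le\phi_{k+1}\Delta^2$. If $f_k\ge f_{k+1}$, this follows from \eqref{eq:local} with $u=(e_2,0)$. If $f_{k+2}\ge f_{k+1}$, use $u=(e_1,0)$.

Otherwise take $u=(x,0)$ with $x=(f_{k+1}-f_k,\,f_{k+1}-f_{k+2})$. Put $D=f_{k+1}^2-f_kf_{k+2}$ and $E=2f_{k+1}-f_k-f_{k+2}$, which are both positive. Then $B_k((e_a,0),u)=D$ for $a=1,2$, and $B_k(u,u)=DE$. It follows that
\[
K_k(\xi,\delta_u)=qD^{q-1}B_k\bigl((0,w_1+w_2),u\bigr)=0,\qquad K_k(\Lambda,\delta_u)=D^q\Delta .
\]
So \eqref{eq:local} gives $K_k(\Lambda,\Lambda)\le(D/E)^q\Delta^2$. The claim follows because
\[
f_{k+1}E-D=(f_{k+1}-f_k)(f_{k+1}-f_{k+2})>0 .
\]

By \eqref{eq:expand}, $K_k(\xi,\xi)\le\tau_k-\tau_{k+1}$ for $-1\le k\le n-1$. For all other $k$ we have $K_k(\xi,\xi)=0$. Summing and using \eqref{eq:T2} yields $T''\le\tau_{-1}-\tau_n=0$.
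\end{proof}

A variable $X$ on $\NN$ is ultra-log-concave if $k!\,\pr(X=k)$ is log-concave with no internal zeros. Its thinning $\theta\circ X$ is the sum of $X$ independent Bernoulli$(\theta)$ variables.

\begin{corollary}\label{cor:thin}
Let $X_1,\ldots,X_m$ be independent and ultra-log-concave, with independent thinnings. For $0<q\le1$, the R\'enyi and Tsallis entropies of $\sum_i\theta_i\circ X_i$ are concave in $(\theta_1,\ldots,\theta_m)\in[0,1]^m$.
\end{corollary}

Taking each $X_i=1$ recovers the concavity theorems of \cite{HJ17,Wa}. Taking $m=2$ and $q=1$ recovers the inequality of Yu and Johnson \cite{YJ},
\[
H_1\bigl(\theta\circ X_1+(1-\theta)\circ X_2\bigr)\ge\theta H_1(X_1)+(1-\theta)H_1(X_2).
\]

\begin{proof}
For large $N$, replace the mass function $\pi$ of each $X_i$ by $\pi^{(N)}$, where $\pi^{(N)}_k$ is proportional to $\pi_k\,k!\binom Nk N^{-k}$. Then $\sum_k\pi^{(N)}_ks_i^ks_0^{N-k}$ is Lorentzian, and so is the product $P(s_0,\ldots,s_m)$ of these polynomials. Let $V$ have row $(0,1)$ at index $0$ and row $(\theta_i,1-\theta_i)$ at index $i$. The first label count is the thinned sum, so Theorems \ref{th:BM} and \ref{th:tsallis} give the result for the modified laws.

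As $N\to\infty$ we have $\pi^{(N)}\to\pi$ pointwise, and eventually $\pi^{(N)}\le2\pi$. So the mass function of the modified sum converges to that of the original sum, and is at most $2^m$ times it. The original sum has exponentially decaying tails, so the entropies converge by dominated convergence.
\end{proof}

\begin{remark}
For no $q<1$ does Theorem \ref{th:tsallis} extend to all $d$. Take $A=\{0,e_1,\ldots,e_n\}$, and let $X_i$ equal $e_i$ with probability $p$ and $0$ otherwise. Then $T=\rho(p)^n$ with $\rho(p)=p^q+(1-p)^q$. The second derivative is $n\rho^{n-2}\bigl((n-1)(\rho')^2+\rho\rho''\bigr)$, which is positive at $p=1/4$ for large $n$. So Theorem \ref{th:main} has no Tsallis analogue below order one that is valid in all dimensions.
\end{remark}

Theorem \ref{th:BM} does show that $T$ is concave for every $d$ when $q\le1/n$. We have not determined the Tsallis range for fixed $d\ge3$ and arbitrary $n$, and we propose the following.

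\begin{conjecture}
For each $d\ge3$ there is $q_d<1$ such that, for $q_d\le q<1$ and every $n$, the Tsallis entropy of the Poisson multinomial law with $d$ categories is concave in $V$.
\end{conjecture}

\appendix

\section{Proofs of the technical tools}

We use the following elementary fact twice. If a symmetric bilinear form $B$ has at most one positive eigenvalue and $B(u,u)>0$, then
\begin{equation}\label{eq:rcs}
B(v,v)B(u,u)\le B(u,v)^2\quad\text{for all }v.
\end{equation}
Otherwise $B$ would be positive definite on the plane spanned by $u$ and $v$.

\subsection{Proof of Lemma \ref{lem:ops}}

For part 1, discard any zero rows and columns, and put $r_i=\sum_jc_{ij}>0$ and $\sigma=\sum_ir_i$. Define $m_{ij}$ by $c_{ij}=r_ir_j(1-m_{ij})/\sigma$. Applying \eqref{eq:rcs} with $u=(1,\ldots,1)$ shows that $(m_{ij})$ is positive semidefinite. Its diagonal entries are at most $1$, so $|m_{ij}|\le1$. On $[-1,1]$ we have $(1-z)^q=1-\sum_{k\ge1}a_kz^k$ with all $a_k\ge0$. Hence
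\[
c_{ij}^q=\sigma^{-q}r_i^qr_j^q-\sigma^{-q}\sum_{k\ge1}a_k\,r_i^qr_j^q\,m_{ij}^k .
\]
By the Schur product theorem, this is a rank one matrix minus a positive semidefinite matrix, which proves part 1.

The operations in parts 2 and 3 do not change the support, so only the eigenvalue condition needs checking. For part 2 it follows from part 1.

For part 3, fix $\kappa$, and put $k=\kappa_i$ and $C=(c_{\kappa+e_j+e_l})_{j,l}$. Let $D$ be diagonal, with $D_{ii}=1/(k+1)$ and all other diagonal entries $1$. The new matrix agrees with $DCD/k!$ except in position $(i,i)$, where $C_{ii}/(k!\,(k+1)^2)$ is replaced by $C_{ii}/(k+2)!$, which is no larger. Neither a congruence nor lowering a diagonal entry can increase the number of positive eigenvalues. \qed

\subsection{Proof of Proposition \ref{prop:key}}

Write $\two=(2,\ldots,2)\in\NN^d$. By (F1) and (F2), the polynomial $x^{\two}P(Vx+s)$ is Lorentzian in $(x,s)$. Applying part 3 of Lemma \ref{lem:ops} to each of $x_1,\ldots,x_d$ shows that
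\[
F(x,s):=\sum_{\kappa\in\NN^d}Q_{\kappa-\two}(s)\,\frac{x^\kappa}{\kappa!}
\]
is Lorentzian, of degree $n+2d$. For indices $\alpha,\gamma,\beta$ with all coordinates at least $-2$, and $u=(x,s)$, differentiation gives
\begin{equation}\label{eq:F}
\partial_x^{\alpha+\two}F=f_\alpha,\qquad\partial_x^{\gamma+\two}F=\ell_\gamma(u),\qquad\partial_x^{\beta+\two}F=\tfrac12B_\beta(u,u).
\end{equation}
For all other indices, $f_\alpha$, $\ell_\gamma$ and $B_\beta$ are zero.

By \eqref{eq:F} and Definition \ref{def:lor}, each $B_\beta$ has at most one positive eigenvalue. (For Bernoulli sums, the resulting sign of a $3\times3$ Gram determinant is Condition 4 of \cite{HJ16,HJ17}.) So for any $u_1,\ldots,u_M\in\UU$, the matrix $(B_\beta(u_i,u_j))$ has non-negative entries and at most one positive eigenvalue. By part 1 of Lemma \ref{lem:ops}, the same holds for $(K_\beta(u_i,u_j))$. Including $u$ among the $u_j$ and applying \eqref{eq:rcs} proves \eqref{eq:local}.

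To prove \eqref{eq:global}, write $\Lambda=\sum_{j=1}^Mt_j\delta_{u_j}$. By (F2),
\[
F\Bigl((x,0)+\sum_{j=1}^My_ju_j\Bigr)=:\sum_{\kappa\in\NN^d,\ \lambda\in\NN^M}c_{\kappa,\lambda}\,\frac{x^\kappa y^\lambda}{\kappa!\,\lambda!}
\]
is Lorentzian in $(x,y)$. By \eqref{eq:F} and homogeneity, its coefficients with $|\lambda|\le2$ are
\begin{equation}\label{eq:coef}
c_{\alpha+\two,\,0}=f_\alpha,\qquad c_{\gamma+\two,\,e_j}=\ell_\gamma(u_j),\qquad c_{\beta+\two,\,e_i+e_j}=B_\beta(u_i,u_j).
\end{equation}
By part 2 of Lemma \ref{lem:ops}, the non-zero polynomial
\[
R(x,y):=\sum_{\kappa,\lambda}c_{\kappa,\lambda}^q\,\frac{x^\kappa y^\lambda}{\kappa!\,\lambda!}
\]
is Lorentzian. By (F3) it is log-concave on the open orthant. Hence, by (F4),
\[
\Psi(y):=\int_{(0,\infty)^d}R(x,y)\,e^{-x_1-\cdots-x_d}\,dx=\sum_\lambda\Bigl(\sum_\kappa c_{\kappa,\lambda}^q\Bigr)\frac{y^\lambda}{\lambda!}
\]
is log-concave on $(0,\infty)^M$. Thus the matrix $\nabla\Psi\,\nabla\Psi^{\mathsf T}-\Psi\,\nabla^2\Psi$ is positive semidefinite there. Since $\Psi$ is a polynomial, this remains true at $y=0$. By \eqref{eq:coef},
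\[
\Psi(0)=T,\qquad\partial_j\Psi(0)=L(u_j),\qquad\partial_i\partial_j\Psi(0)=\sum_\beta K_\beta(u_i,u_j).
\]
Evaluating the quadratic form at $(t_1,\ldots,t_M)$ gives \eqref{eq:global}. \qed

\subsection{Proof of Corollary \ref{cor:xi}}

An index outside $\NN^d$ stays outside $\NN^d$ when a unit vector is subtracted from it. So if $f_{\gamma+e_a}=0$ then $g_\gamma=0$. Similarly, if $f_{\beta+e_a+e_b}=0$ then $g_{\beta+e_a}$, $g_{\beta+e_b}$ and $h_\beta$ all vanish. Therefore, for fixed $x\in\re_+^d$, each of the polynomials
\[
\ell_\gamma(e_a,s),\qquad B_\beta\bigl((e_a,s),(e_b,s')\bigr),\qquad B_\beta\bigl((e_a,s),(x,0)\bigr)
\]
is either positive at $s=s'=0$ or identically zero. In both cases its $q$th power is smooth near the origin.

Now apply Proposition \ref{prop:key} with $\xi$ replaced by
\[
\xi_\epsilon:=\frac1\epsilon\sum_{a,i}W_{ia}\bigl(\delta_{(e_a,\epsilon e_i)}-\delta_{(e_a,0)}\bigr),
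\]
which involves only points of $\UU$, whatever the signs of the $W_{ia}$. Letting $\epsilon\downarrow0$ gives the result. \qed

\subsection{Proof of Lemma \ref{lem:smooth}}

Let $\pi$ be the ${\rm Bin}(M,1/2)$ mass function and $\pi_*$ its maximum. By unimodality $\sum_k|\pi_{k+1}^q-\pi_k^q|=2\pi_*^q$, while $\sum_k\pi_k^q\ge\pi_*^{q-1}$. The ratio of these sums is at most $2\pi_*$, which tends to $0$. The mass function $\mu$ of $Z_M$ is a product of copies of $\pi$. Hence
\begin{equation}\label{eq:shift}
\sum_{z\in\Gamma}\bigl|\mu(z-v)^q-\mu(z)^q\bigr|=o\Bigl(\sum_{z\in\Gamma}\mu(z)^q\Bigr)
\end{equation}
for $v=b_j$, and by the triangle inequality for every fixed $v\in\Gamma$.

First suppose that $Y$ takes values in $\Gamma$, and let $\bar\mu$ be the mass function of $Y+Z_M$. Then $\bar\mu(z)$ lies between the least and greatest of the values $\mu_v(z):=\mu(z-v)$, for $v$ in the support of $Y$. So \eqref{eq:shift} gives $\sum\bar\mu^q\sim\sum\mu^q$, which settles the case $q<1$. For $q=1$, bound relative entropy by the $\chi^2$ distance and use $\mu_v/\bar\mu\le1/\pr(Y=v)$ to get
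\[
0\le H_1(\bar\mu)-H_1(\mu)=\sum_v\pr(Y=v)\,D(\mu_v\,\|\,\bar\mu)\le\sum_v\|\mu_v-\bar\mu\|_1 .
\]
The right side tends to $0$ by \eqref{eq:shift}.

In general, condition on the coset $C$ of $\Gamma$ that contains $Y$, which also contains $Y+Z_M$, and apply the previous case to a translate of each conditional law. For $q<1$, the sum of $q$th powers for $Y+Z_M$ is then asymptotic to $\sum_C\pr(Y\in C)^q\sum_z\mu(z)^q$. For $q=1$ the result follows from the chain rule for entropy. \qed

\end{document}
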